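\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\title[Anisotropic stable Dunkl processes]{Existence of anisotropic stable Dunkl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the Dunkl operators of every dihedral group admit stable Markov processes that are not isotropic, for all positive multiplicities and every index $0<s\le 1$. Non-radial probability measures whose Dunkl translates are all positive are thereby obtained. The construction is found to be optimal: for an irreducible root system, an anisotropic stable exponent that is smooth away from the origin exists if and only if the rank is two and the index is at most one. Skewed processes and perturbations of the Poisson kernel are given as special cases.
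\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Our purpose is to decide whether a Markov process that is invariant under the Dunkl translations of an irreducible root system must be isotropic. We answer this question in the negative. We also determine all the root systems and indices for which there is an anisotropic stable process with a smooth exponent.

The Dunkl operators \cite{Dunkl} are commuting deformations of the partial derivatives by reflection terms. They come with a Fourier transform \cite{dJ} and with generalized translations. Markov kernels that are invariant under these translations were introduced by R\"osler and Voit \cite{RV98} under the name of $k$-invariant kernels; see also \cite{RV}. They play the role of the transition kernels of random walks and L\'evy processes. In the classical case any probability measure generates such a kernel, and there are anisotropic stable laws of every index in every dimension $N\ge2$.

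The Dunkl translations, however, do not preserve positivity. This was seen in rank one in \cite{R95}, for the symmetric groups in \cite{TX} and for all root systems in \cite{DH2}. A probability measure thus generates a $k$-invariant kernel only if its translates happen to be positive. The Gaussian and Cauchy laws have this property \cite{RV98}, and R\"osler \cite{R03} proved that all radial measures have it. For a reducible root system one can also take products of radial measures.

For an irreducible root system, the examples that we know from the literature are all radial, and to our knowledge it has remained undecided whether there are others. The obstacle is that R\"osler's formula is confined to radial functions. For other functions the closest results are those of Dziuba\'nski and Hejna. They obtained two-sided bounds for the heat kernel in terms of a factor $\Lambda$ that counts reflections \cite{DH1}, and upper bounds for the translates of Schwartz functions in terms of $\Lambda^{1/2}$ \cite{DH2}. The gap between $\Lambda$ and $\Lambda^{1/2}$ is too wide for a direct perturbation of the radial examples.

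Our main result is the following. \emph{For an irreducible root system of rank $N$ with positive multiplicities, there is an anisotropic stable Dunkl process of index $s$, with exponent smooth away from the origin, if and only if $N=2$ and $0<s\le1$.} For the dihedral group of order $2m$, an example is given in polar coordinates by the exponent
\[
\psi(\lambda)=|\lambda|^s(1+\varepsilon\cos 2m\vartheta),\qquad \varepsilon\ne0 \text{ small}.
\]

The threshold has a simple origin. Let $x$ be a generic point at a large distance $L$ from the origin, and let $u$ be a rotation in the reflection group. An anisotropic perturbation changes the rate of jumps from $x$ to the vicinity of $ux$ by a term of order $L^{-3}$ that takes both signs. The long jumps of an isotropic process of index $s$ contribute a positive rate of order $L^{-N-s}$. The second rate can absorb the first only when $N+s\le3$.

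We proceed as follows. The required facts on the Dunkl kernel are collected in Section \ref{sect:2}, where the stable exponents are defined. Section \ref{sect:3} gives the identities and bounds satisfied by the kernels of multipliers. The anisotropic processes of the dihedral groups are constructed in Section \ref{sect:4}. The behaviour of the kernels at infinity is the subject of Section \ref{sect:5}, and it is used in Section \ref{sect:6} to complete the classification. Examples are treated in Section \ref{sect:7}, and some questions are raised in Section \ref{sect:9}.

\section{Dunkl kernel, multipliers and stable exponents}\label{sect:2}

This section fixes the notation and records the known results that will be used. General references are \cite{dJ,RV}.

Let $R$ be a reduced irreducible root system spanning $\R^N$, normalized by $|\alpha|^2=2$. Let $R_+$ be a positive subsystem and $W$ the group generated by the reflections $\sigma_\alpha$. We write $\alpha(x)=\langle\alpha,x\rangle$, so that $\sigma_\alpha x=x-\alpha(x)\alpha$. A point is \emph{regular} if it lies on no mirror. The multiplicities $k_\alpha>0$ are constant on $W$-orbits. Sums and products over roots run over $R_+$. The Dunkl operators are
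\begin{equation}
T_\xi=\partial_\xi+\sum_\alpha k_\alpha\,\alpha(\xi)\,\delta_\alpha,
\qquad
\delta_\alpha g(\lambda)=\frac{g(\lambda)-g(\sigma_\alpha\lambda)}{\alpha(\lambda)} .
\end{equation}
The operators $\delta_\alpha$ act continuously on the Schwartz space $\Sch$. The $T_\xi$ are skew-symmetric with respect to the measure
\[
dw=w(x)\,dx,\qquad w(x)=\prod_\alpha|\alpha(x)|^{2k_\alpha}.
\]

Put $D=N+2\sum_\alpha k_\alpha$ and let $V(x,r)$ be the $dw$-measure of the ball $B(x,r)$. Then
\begin{equation}\label{vol}
V(x,r)\asymp r^N\prod_\alpha(|\alpha(x)|+r)^{2k_\alpha},
\qquad
V(x,r')\le C(r'/r)^D\,V(x,r)\quad(r'\ge r).
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. The distance between orbits is
\[
d=d(x,y)=\min_{u\in W}|x-uy|.
\]
The minimum is attained when $uy$ and $x$ lie in a common closed chamber. Since $V(uy,1)=V(y,1)$, it follows from \eqref{vol} that
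\begin{equation}\label{volxy}
V(x,1)\le C(1+d)^D\,V(y,1).
\end{equation}

The Dunkl kernel $E(x,y)=E(y,x)$ is the solution of $T_\xi E(\cdot,y)=\langle\xi,y\rangle E(\cdot,y)$ with $E(0,y)=1$. It satisfies $E(ux,uy)=E(x,y)$ for $u\in W$ and $E(ax,y)=E(x,ay)$ for $a\in\mathbb C$. For real $x$ and $\lambda$ one has
\[
|\partial_\lambda^\mu E(ix,\lambda)|\le|x|^{|\mu|},\qquad \overline{E(ix,\lambda)}=E(ix,-\lambda).
\]
With $c_k=\int e^{-|x|^2/2}dw$, the Dunkl transform $\mathcal Ff(\lambda)=c_k^{-1}\int f(x)E(-ix,\lambda)\,dw(x)$ is unitary on $L^2(dw)$.

A bounded function $g$ defines the multiplier $M_g=\mathcal F^{-1}g\,\mathcal F$. If $g$ is also integrable, then $M_g$ has, with respect to $dw$, the continuous kernel
\begin{equation}\label{K}
K_g(x,y)=c_k^{-2}\int g(\lambda)\,E(ix,\lambda)\,E(-iy,\lambda)\,dw(\lambda).
\end{equation}
This kernel is the Dunkl translate $\tau_xf(-y)$ of the function $f=K_g(\cdot,0)$. It is real exactly when $g(-\lambda)=\overline{g(\lambda)}$. For the dilation $g^{[r]}(\lambda)=g(r\lambda)$ we have
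\begin{equation}\label{scale}
K_{g^{[r]}}(x,y)=r^{-D}K_g(x/r,y/r).
\end{equation}
The heat kernel $h_t(x,y)>0$ corresponds to $g(\lambda)=e^{-t|\lambda|^2}$.

Two results of Dziuba\'nski and Hejna will be needed. The first is \cite[Lemma 3.1]{DH2}. With norms taken in $L^2(B(0,1/r),dw)$, it states that
\begin{equation}\label{E2}
\begin{aligned}
\|E(ix,\cdot)\|&\le C\,V(x,r)^{-1/2},\\
\|E(ix,\cdot)-E(iy,\cdot)\|&\le C\,\frac{|x-y|}{r}\bigl(V(x,r)^{-1/2}+V(y,r)^{-1/2}\bigr).
\end{aligned}
\end{equation}

The second is the lower bound \cite[Theorems 1.1 and 1.2]{DH1}
\begin{equation}\label{heat}
h_{r^2}(x,y)\ge c\,V(x,r)^{-1}e^{-d^2/r^2}\,\Lambda_r(x,y).
\end{equation}
Let $n=n(x,y)$ be the least number of reflections needed to move $y$ to a closed chamber containing $x$. In any rank, \eqref{heat} holds with $\Lambda_r=1$ when $n=0$. For a dihedral group one has $n\le2$, and \eqref{heat} holds with
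\begin{equation}\label{Lambda}
\Lambda_r=
\begin{cases}
1,& n=0,\\
(1+|x-y|/r)^{-2},& n=1,\\
(1+|x-y|/r)^{-2}(1+\rho/r)^{-2},& n=2,
\end{cases}
\qquad \rho=\min_\alpha|x-\sigma_\alpha y| .
\end{equation}

Let $0<s\le2$. Consider a function $\psi\in C^\infty(\R^N\setminus\{0\})$ such that
\[
\psi(r\lambda)=r^s\psi(\lambda)\quad(r>0),\qquad \operatorname{Re}\psi(\lambda)>0\quad(\lambda\ne0),
\]
and set $\psi(0)=0$. We call $\psi$ a \emph{stable exponent of index $s$} if
\begin{equation}\label{pt}
p_t(x,y):=K_{e^{-t\psi}}(x,y)\ge0\qquad\text{for all } t>0 \text{ and } x,y\in\R^N .
\end{equation}
It is \emph{isotropic} if $\psi=c|\lambda|^s$ with $c>0$, and \emph{anisotropic} otherwise. The isotropic exponents exist for all $0<s\le2$, by subordination of the heat semigroup.

Condition \eqref{pt} is all that is required to define a process. Indeed, Fubini's theorem gives
\[
\int p_t(x,y)\,e^{-a|y|^2}dw(y)=\int e^{-t\psi(\lambda)}E(ix,\lambda)\,h_a(0,\lambda)\,dw(\lambda).
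\]
The Gaussian probability measures $h_a(0,\lambda)\,dw(\lambda)$ converge to the unit mass at the origin as $a\to0$. Hence $p_t(x,y)\,dw(y)$ is a probability measure. The Chapman--Kolmogorov equations follow from Plancherel's formula, and the inversion formula gives
\[
\int p_t(x,y)\,E(iy,\lambda)\,dw(y)=e^{-t\psi(\lambda)}E(ix,\lambda).
\]
This is the $k$-invariance of \cite{RV98}. By \eqref{scale}, the resulting Markov process is self-similar of order $1/s$.

\section{Identities and bounds for the kernels of multipliers}\label{sect:3}

The kernels \eqref{K} satisfy an identity that trades a factor $x-y$ for a derivative of the multiplier. For $g\in\Sch$ it reads \cite[Proposition 3.3]{DH2}
\begin{equation}\label{rec1}
\langle\xi,x-y\rangle K_g(x,y)
=iK_{\partial_\xi g}(x,y)+i\sum_\alpha k_\alpha\,\alpha(\xi)\,K_{\delta_\alpha g}(x,\sigma_\alpha y).
\end{equation}
It is obtained by writing $i\langle\xi,x\rangle E(ix,\lambda)=T_\xi E(ix,\lambda)$ in \eqref{K}, with $T_\xi$ acting on $\lambda$, and integrating by parts.

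For a $W$-invariant $g$ the reflection terms in \eqref{rec1} vanish, and the identity can be used a second time. Put
\begin{equation}\label{galpha}
g_\alpha(\lambda)=\frac{\partial_\alpha g(\lambda)}{\alpha(\lambda)},\qquad\alpha\in R.
\end{equation}
Invariance implies $(\partial_\xi g)\circ\sigma_\alpha=\partial_{\sigma_\alpha\xi}\,g$. Therefore
\begin{equation}\label{gprop}
\delta_\alpha\partial_\xi g=\alpha(\xi)\,g_\alpha,\qquad g_\alpha\circ\sigma_\beta=g_{\sigma_\beta\alpha},\qquad g_{-\alpha}=g_\alpha .
\end{equation}
In particular $g_\alpha=\frac12\delta_\alpha\partial_\alpha g$ belongs to $\Sch$. Applying \eqref{rec1} to $g$ and then to $\partial_\xi g$, and summing over an orthonormal basis of vectors $\xi$, we get
\begin{equation}\label{rec2}
|x-y|^2K_g(x,y)=-K_{\Delta g}(x,y)-2\sum_\alpha k_\alpha K_{g_\alpha}(x,\sigma_\alpha y)
\qquad(g\ \text{invariant}),
\end{equation}
where $\Delta$ is the ordinary Laplacian.

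In what follows, $\|g\|$ stands for a continuous seminorm on $\Sch$ that may change from line to line. The first of the next two bounds is already in \cite{DH2}. We include its short proof.

\begin{pr}\label{P:bounds}
Let $M\ge0$. For all $g\in\Sch$,
\begin{equation}\label{b1}
|K_g(x,y)|\le\|g\|\,V(x,1)^{-1}(1+d)^{-M}(1+|x-y|)^{-1}.
\end{equation}
If $g$ is odd, then also
\begin{equation}\label{b2}
|K_g(x,y)|\le\|g\|\,V(x,1)^{-1}(1+d)^{-M}\min(1,|x-y|).
\end{equation}
\end{pr}

\begin{proof}
Split the integral \eqref{K} over the unit ball and the shells $2^{j-1}<|\lambda|\le2^j$, $j\ge1$. On each piece use the Cauchy--Schwarz inequality and the first bound in \eqref{E2} with $r=2^{-j}$. Since $V(x,2^{-j})\ge c\,2^{-jD}V(x,1)$, this gives
\begin{equation}\label{b0}
|K_g(x,y)|\le\|g\|\,V(x,1)^{-1/2}V(y,1)^{-1/2}.
\end{equation}

By \eqref{rec1}, the quantity $(1+|x-y|)|K_g(x,y)|$ is at most a constant times a finite sum of terms $|K_{g'}(x,y')|$. In these terms $y'\in Wy$, and $g'$ is one of $g$, $\partial_jg$, $\delta_\alpha g$. We iterate this estimate. The first step gains the factor $(1+|x-y|)^{-1}$, and each further step gains at least $(1+d)^{-1}$. After enough steps, \eqref{b0} and \eqref{volxy} yield \eqref{b1}.

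For $|x-y|\ge1$, the bound \eqref{b2} is contained in \eqref{b1}. Suppose that $|x-y|\le1$. As $|E(ix,\lambda)|^2$ is even in $\lambda$, we have $K_g(x,x)=0$ for odd $g$. We now estimate $K_g(x,y)-K_g(x,x)$ on the same shells, using both bounds in \eqref{E2}. The result is $\|g\|\,|x-y|\,V(x,1)^{-1}$, which proves \eqref{b2}.
\end{proof}

\section{Anisotropic stable exponents for the dihedral groups}\label{sect:4}

Throughout this section $N=2$, so that $W$ is the dihedral group of order $2m$ with $m\ge3$. We first compare the kernel of an invariant multiplier with the heat kernel at a single scale, and then integrate over the scales.

Some geometry is needed when $n(x,y)=2$. Let $y_0$ be a point of $Wy$ in a closed chamber containing $x$, so that $|x-y_0|=d$. Then $y=uy_0$ for a rotation $u\ne1$, and the points $\sigma_\alpha y$ are exactly the reflections $\sigma_\beta y_0$ of $y_0$. None of them lies in a closed chamber containing $x$. It follows that $x$ is regular, and that $y_0$ is the only point of $Wy$ in its closed chamber. We claim that
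\begin{equation}\label{geo}
|x-y'|\ge\rho\quad\text{for all } y'\in Wy\setminus\{y_0\},
\qquad
\rho\le\sqrt2\,|\alpha(x)|+d\quad\text{for all }\alpha .
\end{equation}
The first inequality is the definition of $\rho$ when $y'$ is a reflection of $y_0$. Otherwise $y'$ is a rotation of $y_0$ and is separated from $x$ by some mirror. The reflection in that mirror brings $y'$ closer to $x$ and turns it into a reflection of $y_0$. The second inequality follows from $\rho\le|x-\sigma_\alpha y_0|=|\sigma_\alpha x-y_0|$. Note in particular that $d\le\rho\le|x-y|$.

\begin{pr}\label{P:onescale}
Let $f\in\Sch$ be $W$-invariant and let $M\ge0$. For all $x$, $y$ and $r>0$,
\begin{equation}\label{onescale}
|K_{f^{[r]}}(x,y)|\le C\,V(x,r)^{-1}(1+d/r)^{-M}\,(\Lambda_r+\Theta_r).
\end{equation}
Here $\Theta_r=0$ if $n\le1$, and
\begin{equation}
\Theta_r=(1+|x-y|/r)^{-2}(1+\rho/r)^{-1}\,\theta(d/r)\qquad\text{if } n=2 .
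\end{equation}
One can take $\theta=1$ in general, and $\theta(a)=\min(1,a)$ if $f$ is even.
\end{pr}

\begin{proof}
By \eqref{scale} it is enough to treat $r=1$. Put $B=V(x,1)^{-1}(1+d)^{-M}$. Identity \eqref{rec2} gives
\begin{equation}\label{step}
(1+|x-y|)^2\,|K_f(x,y)|\le C\sum|K_g(x,y_1)| ,
\end{equation}
where $g$ runs over $f$, $\Delta f$ and the $f_\alpha$, and $y_1$ runs over $y$ and the $\sigma_\alpha y$. By \eqref{b1}, each term on the right is at most $CB$. This settles the cases $n\le1$, and also the case $n=2$, $\rho\le1$.

Let now $n=2$ and $\rho>1$. None of the points $y_1$ equals $y_0$, so $|x-y_1|\ge\rho$ by \eqref{geo}. Hence \eqref{b1} bounds each term in \eqref{step} by $CB/\rho$. This proves \eqref{onescale} with $\theta=1$.

If $f$ is even, then so are all the functions $g$. By \eqref{rec1}, $\rho\,|K_g(x,y_1)|$ is at most a constant times a finite sum of terms $|K_{g'}(x,y_2)|$. Here $y_2\in Wy$, and $g'$ is one of the odd functions $\partial_jg$, $\delta_\alpha g$. A term with $y_2\ne y_0$ is at most $CB/\rho$, by \eqref{b1} and \eqref{geo}. A term with $y_2=y_0$ is at most $CB\min(1,d)$, by \eqref{b2}. Thus
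\[
|K_g(x,y_1)|\le CB\bigl(\rho^{-2}+\rho^{-1}\min(1,d)\bigr).
\]
Substituting in \eqref{step} completes the proof.
\end{proof}

The term $\Theta_r$ is not controlled by the heat kernel at the scale $r$. It turns out to be controlled by the heat kernel at the larger scale $\rho$.

\begin{pr}\label{P:dom}
Let $0<s\le1$ and let $f\in\Sch$ be $W$-invariant. If $s=1$, assume that $f$ is even. There is a constant $C_f$ such that, for all $x$, $y$ and $\eta>0$,
\begin{equation}\label{dom}
\int_\eta^\infty|K_{f^{[r]}}(x,y)|\,\frac{dr}{r^{1+s}}
\le C_f\int_\eta^\infty h_{r^2}(x,y)\,\frac{dr}{r^{1+s}} .
\end{equation}
\end{pr}

\begin{proof}
By \eqref{scale} we may take $\eta=1$. Denote by $I$ the integral on the right of \eqref{dom}. The factor $\Lambda_r$ is nondecreasing in $r$. Integrating \eqref{heat} over $[r_0,2r_0]$ and using \eqref{vol}, we find
\begin{equation}\label{Ilow}
I\ge c\,r_0^{-s}\,V(x,r_0)^{-1}\Lambda_{r_0}\qquad\text{whenever } r_0\ge\max(1,d).
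\end{equation}
We apply \eqref{onescale} with $M=D+2$ and consider its two terms in turn.

\emph{The term $\Lambda_r$.} By \eqref{heat}, the range $r\ge\max(1,d)$ contributes at most $CI$. If $d>1$, the range $1\le r\le d$ contributes at most
\[
C\,V(x,d)^{-1}\Lambda_d\int_0^d(r/d)^{M-D}\,\frac{dr}{r^{1+s}}
\le C\,d^{-s}\,V(x,d)^{-1}\Lambda_d\le CI ,
\]
where we used \eqref{vol} and then \eqref{Ilow}.

\emph{The term $\Theta_r$.} Here $n=2$. For $r\ge\rho$ we have $\Theta_r\le2\Lambda_r$, and that range has just been treated. We may therefore suppose that $\rho>1$ and estimate the contribution $J$ of the range $1\le r\le\rho$.

The second inequality in \eqref{geo} shows that
\[
|\alpha(x)|+\rho\le C(1+d/r)\,(|\alpha(x)|+r)\qquad\text{for every }\alpha .
\]
Together with the first formula in \eqref{vol}, in which $N=2$, this gives
\begin{equation}\label{flat}
V(x,r)^{-1}\le C\,(1+d/r)^{D}\,(\rho/r)^2\,V(x,\rho)^{-1}.
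\end{equation}
Moreover $\Theta_r\le r^3|x-y|^{-2}\rho^{-1}\theta(d/r)$. It follows that
\[
J\le\frac{C\rho}{|x-y|^2\,V(x,\rho)}\int_0^\rho r^{1-s}\,\frac{\theta(d/r)}{(1+d/r)^2}\,\frac{dr}{r}.
\]
If $s<1$, the last integral is at most $\rho^{1-s}/(1-s)$. If $s=1$, we take $\theta(a)=\min(1,a)$, and the integral is at most
\[
\int_0^\infty\frac{\min(1,a)}{(1+a)^{2}}\,\frac{da}{a}<\infty .
\]
In both cases
\[
J\le C\,\rho^{2-s}\,|x-y|^{-2}\,V(x,\rho)^{-1}.
\]
Finally, $\rho\le|x-y|$ implies $\Lambda_\rho\ge\rho^2/(16|x-y|^2)$. Hence \eqref{Ilow} with $r_0=\rho$ gives $J\le CI$.
\end{proof}

The existence of the anisotropic processes can now be established.

\begin{pr}\label{P:exist}
Let $W$ be a dihedral group and let $0<s\le1$. Let $\varphi\in C^\infty(\R^2\setminus\{0\})$ be $W$-invariant and homogeneous of degree $s$, with $\varphi(-\lambda)=\overline{\varphi(\lambda)}$. If $s=1$, assume that $\varphi$ is real. Then
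\begin{equation}
\psi(\lambda)=|\lambda|^s+\varepsilon\,\varphi(\lambda)
\end{equation}
is a stable exponent for all sufficiently small real $\varepsilon$.
\end{pr}

\begin{proof}
We approximate the semigroup by semigroups of compound Poisson type. Choose a real function $\chi\in C_c^\infty(0,\infty)$ with $\int\chi(r)\,dr/r=1$, and put
\[
f(\lambda)=\chi(|\lambda|)\,\varphi(\lambda).
\]
Then $f$ is an invariant Schwartz function with a real kernel, and $f$ is even if $s=1$. With $b=s/\Gamma(1-s/2)$, we have
\begin{equation}\label{psiint}
\psi(\lambda)=\int_0^\infty\Bigl(b\,\bigl(1-e^{-r^2|\lambda|^2}\bigr)+\varepsilon f(r\lambda)\Bigr)\frac{dr}{r^{1+s}} .
\end{equation}
Take $\varepsilon$ so small that
\begin{equation}\label{small}
|\varepsilon|\,C_f\le b
\qquad\text{and}\qquad
|\varepsilon f(\lambda)|\le\tfrac b2\bigl(1-e^{-|\lambda|^2}\bigr)\quad\text{for all }\lambda .
\end{equation}
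The second condition can be met because $f$ vanishes near the origin. It ensures that $\operatorname{Re}\psi\ge\frac12|\lambda|^s$.

Let $\psi_\eta$ be the integral \eqref{psiint} restricted to $r\ge\eta$. Then $\operatorname{Re}\psi_\eta\ge0$, and $\psi_\eta\to\psi$ pointwise as $\eta\to0$. We can write
\[
\psi_\eta=\frac{b}{s\eta^s}-j_\eta,
\qquad
j_\eta(\lambda)=\int_\eta^\infty\bigl(b\,e^{-r^2|\lambda|^2}-\varepsilon f(r\lambda)\bigr)\frac{dr}{r^{1+s}} .
\]
The function $j_\eta$ is bounded and integrable. By Fubini's theorem, Proposition \ref{P:dom} and \eqref{small},
\[
K_{j_\eta}(x,y)=\int_\eta^\infty\bigl(b\,h_{r^2}(x,y)-\varepsilon K_{f^{[r]}}(x,y)\bigr)\frac{dr}{r^{1+s}}\ \ge\ 0 .
\]
Hence $M_{j_\eta}$ is a bounded operator on $L^2(dw)$ that preserves positivity. So is
\[
M_{e^{-t\psi_\eta}}=e^{-tb/(s\eta^s)}\sum_{l\ge0}\frac{t^l}{l!}\,(M_{j_\eta})^l .
\]

Since $|e^{-t\psi_\eta}|\le1$, these operators converge strongly to $M_{e^{-t\psi}}$ as $\eta\to0$, by dominated convergence. The limit therefore preserves positivity. Its kernel $p_t$ is continuous and is consequently nonnegative everywhere.
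\end{proof}

\section{Asymptotic relations}\label{sect:5}

We return to a root system of arbitrary rank and examine $K_g(x,y)$ when $x$ is large and $y$ is close to the orbit of $x$. The asymptotics of the Dunkl kernel itself were studied in \cite{dJR}. We shall not need them, because the identities of Section \ref{sect:3} determine the leading terms up to a positive constant.

Fix a regular point $x_0$. For $u\in W$, $L\ge1$ and $p\in\R^N$, put
\begin{equation}
A^u_{L,p}(g)=w(Lx_0)\,K_g\bigl(Lx_0,\,u(Lx_0+p)\bigr).
\end{equation}
The ordinary Fourier transform is denoted by $\widehat g(p)=\int g(\lambda)e^{-i\langle\lambda,p\rangle}d\lambda$.

\begin{pr}\label{P:asym}
Let $u\in W$ be neither the identity nor a reflection, and let $\beta\in R_+$. Uniformly for $L\ge1$ and for $p$ in a bounded set, one has
\begin{equation}\label{Abounds}
|A^{\sigma_\beta}_{L,p}(g)|\le\|g\|\,L^{-1}\quad(g\in\Sch),
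\qquad
|A^{u}_{L,p}(g)|\le\|g\|\,L^{-3}\quad(g\in\Sch\ \text{invariant}).
\end{equation}
Moreover, for each $p$ there are a sequence $L\to\infty$ and a number $\gamma>0$, both independent of $g$, $\beta$ and $u$, such that along this sequence
\begin{align}
L\,A^{\sigma_\beta}_{L,p}(g)&\longrightarrow i\gamma\,k_\beta\,\frac{\widehat{\delta_\beta g}(p)}{\beta(x_0)}
&&(g\in\Sch),\label{lim1}\\
L^3A^{u}_{L,p}(g)&\longrightarrow\frac{-2i\gamma}{|x_0-ux_0|^2}
\sum_{\sigma_\alpha\sigma_{\alpha'}=u}k_\alpha k_{\alpha'}\,\frac{\widehat{\delta_{\alpha'} g_\alpha}(p)}{\alpha'(x_0)}
&&(g\in\Sch\ \text{invariant}).\label{lim3}
\end{align}
The last sum runs over pairs $\alpha,\alpha'\in R_+$.
\end{pr}

\begin{proof}
Write $x=Lx_0$ and $A^v=A^v_{L,p}$ for $v\in W$. By \eqref{vol}, we have $V(x,1)\asymp w(x)$ for $L\ge1$. For $v\ne1$ we have $vx_0\ne x_0$, and hence $1+|x-v(x+p)|\ge cL$. Thus \eqref{b1} gives
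\begin{equation}\label{A01}
|A^1(g)|\le\|g\|,\qquad |A^v(g)|\le\|g\|\,L^{-1}\quad(v\ne1).
\end{equation}
If $u$ is neither the identity nor a reflection, then no $\sigma_\alpha u$ is the identity. In that case \eqref{rec1} and \eqref{A01} give
\begin{equation}\label{A2}
|A^u(g)|\le\|g\|\,L^{-2}\qquad(g\in\Sch).
\end{equation}
In the same way, \eqref{rec2} and \eqref{A01} give the second bound in \eqref{Abounds}.

By \eqref{A01}, the functionals $A^1$ form an equicontinuous family on the separable space $\Sch$. Along some sequence $L\to\infty$ they converge to a tempered distribution $A$. Take $y=x+p$ in \eqref{rec1} and multiply by $w(x)$. The reflection terms tend to zero by \eqref{A01}, and we obtain
\[
A(\partial_\xi g)=i\langle\xi,p\rangle A(g)\qquad\text{for all }\xi .
\]
This means that all the derivatives of the distribution $e^{i\langle\lambda,p\rangle}A$ vanish. Consequently
\begin{equation}\label{lim0}
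A^1(g)\longrightarrow\gamma\,\widehat g(p)
\end{equation}
for some constant $\gamma$. For large $L$, the points $x$ and $x+p$ lie in the same chamber. The bound \eqref{heat} then shows that $A^1(e^{-|\lambda|^2})$ stays above a positive constant. The Fourier transform of the Gaussian is positive, and so $\gamma>0$.

Next take $y=\sigma_\beta(x+p)$ and $\xi=\beta$ in \eqref{rec1}. We have $\langle\beta,x-y\rangle=2L\beta(x_0)+O(1)$. On the right, only the term $\alpha=\beta$ involves $A^1$, and the other terms are $O(L^{-1})$. Therefore
\[
2L\,\beta(x_0)\,A^{\sigma_\beta}(g)=2i\,k_\beta\,A^1(\delta_\beta g)+O(L^{-1}).
\]
With \eqref{lim0}, this is \eqref{lim1}.

Finally, let $g$ be invariant and take $y=u(x+p)$ in \eqref{rec2}. After multiplication by $L\,w(x)$, this identity becomes
\[
L^3|x_0-ux_0|^2A^u(g)=-L\,A^u(\Delta g)-2\sum_\alpha k_\alpha\,L\,A^{\sigma_\alpha u}(g_\alpha)+O(L^{-1}).
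\]
By \eqref{A2}, the first term on the right tends to zero. So does every term of the sum for which $\sigma_\alpha u$ is not a reflection. When $\sigma_\alpha u=\sigma_{\alpha'}$, the limit is given by \eqref{lim1}. This proves \eqref{lim3}.
\end{proof}

\section{Classification}\label{sect:6}

Apart from the positive factor $\gamma$, the limits \eqref{lim1} and \eqref{lim3} are odd functions of $x_0$. They can therefore come from a nonnegative kernel only if they vanish. The multiplier $e^{-\psi}$ is not smooth at the origin, and we have to determine when these limits remain valid for it.

\begin{pr}\label{P:rigid}
Every stable exponent is $W$-invariant. It is isotropic if $N=1$ or if $N+s>3$.
\end{pr}

\begin{proof}
Put $g=e^{-\psi}$, so that $K_g\ge0$. Choose a radial function $\omega\in C_c^\infty(\R^N)$ equal to $1$ near the origin. We decompose $g$ as
\begin{equation}\label{dyadic}
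g=G+\sum_{j\ge0}q_j^{[2^j]},
\end{equation}
where
\[
G=\omega+(1-\omega)g,
\qquad
q_j(\lambda)=\bigl(\omega(\lambda)-\omega(2\lambda)\bigr)\bigl(e^{-2^{-js}\psi(\lambda)}-1\bigr).
\]
The functions $G$ and $q_j$ belong to $\Sch$, and they are invariant if $g$ is. The $q_j$ are supported in a fixed annulus, and $\|q_j\|\le C\,2^{-js}$ for every seminorm. The series converges in $L^1(dw)$.

Let $(v,l)$ be either $(\sigma_\beta,1)$ or, if $g$ is invariant, $(u,3)$ with $u$ as in Proposition \ref{P:asym}. We claim that, for fixed $x_0$ and $p$,
\begin{equation}\label{piece}
L^l\,\bigl|A^v_{L,p}\bigl(q_j^{[2^j]}\bigr)\bigr|\le C\,2^{-j(N+s-l)}\qquad(L\ge1,\ j\ge0).
\end{equation}
If $2^j\le L$, then \eqref{scale} and the homogeneity of $w$ give
\[
A^v_{L,p}\bigl(q_j^{[2^j]}\bigr)=2^{-jN}A^v_{2^{-j}L,\,2^{-j}p}(q_j),
\]
and \eqref{piece} follows from \eqref{Abounds}. If $2^j>L$, we use $|E|\le1$ in \eqref{K} and get
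\[
\bigl|A^v_{L,p}\bigl(q_j^{[2^j]}\bigr)\bigr|\le C\,L^{D-N}2^{-j(D+s)}\le C\,2^{-j(N+s)} .
\]
Since $L^l<2^{jl}$, this again gives \eqref{piece}.

Suppose that $N+s>l$. By \eqref{piece}, we may pass to the limit term by term in \eqref{dyadic}. The functions $\delta_\beta\bigl(q_j^{[2^j]}\bigr)$ for $l=1$, and $\delta_{\alpha'}\bigl((q_j^{[2^j]})_\alpha\bigr)$ for $l=3$, have norms $O(2^{-j(N+s-l)})$ in $L^1(d\lambda)$, by homogeneity. Hence $\delta_\beta g$, respectively $\delta_{\alpha'}g_\alpha$, is integrable, and its Fourier transform can be computed term by term. We conclude that \eqref{lim1}, respectively \eqref{lim3}, holds for $g=e^{-\psi}$.

The condition $N+s>1$ is always satisfied. As $K_g\ge0$, formula \eqref{lim1} shows that
\[
i\,\widehat{\delta_\beta g}(p)/\beta(x_0)\ge0
\]
for all $p$ and all regular $x_0$. Replacing $x_0$ by $-x_0$, we find that $\widehat{\delta_\beta g}=0$. Thus $g$ is invariant under every reflection. Since $g(r\lambda)=e^{-r^s\psi(\lambda)}$ for all $r>0$, the exponent $\psi$ is invariant too. If $N=1$, this says that $\psi$ is radial.

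Now let $N+s>3$, so that $N\ge2$. Take for $u$ a product of two distinct reflections. It is not the identity, and it is not a reflection because its determinant is $1$. The same change of sign, applied to \eqref{lim3}, gives
\[
\sum_{\sigma_\alpha\sigma_{\alpha'}=u}k_\alpha k_{\alpha'}\,\frac{\widehat{\delta_{\alpha'}g_\alpha}(p)}{\alpha'(x_0)}=0
\]
for all $p$ and all regular $x_0$. In this sum $\alpha'$ determines $\alpha$. The functions $1/\alpha'(x_0)$ are linearly independent, since they have different poles. Hence $\delta_{\alpha'}g_\alpha=0$ for all $\alpha\ne\alpha'$ in $R_+$. In view of \eqref{gprop}, this means that
\[
g_{\sigma_{\alpha'}\alpha}=g_\alpha\qquad\text{for all }\alpha,\alpha'\in R .
\]

Fix a $W$-orbit of roots. All the functions $g_\alpha$ with $\alpha$ in this orbit coincide with one function $H$. By \eqref{galpha},
\[
\langle\alpha,\nabla g(\lambda)-H(\lambda)\lambda\rangle=0
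\]
for all such $\alpha$ and all regular $\lambda$. The orbit spans $\R^N$ because $R$ is irreducible. Hence $\nabla g(\lambda)$ is proportional to $\lambda$, at regular points and by continuity at every $\lambda\ne0$. Spheres being connected, $g$ is radial, and so is $\psi$.

In both cases $\psi=a|\lambda|^s$ for some $a$ with $\operatorname{Re}a>0$. The constant $a$ is real because $K_g$ is real.
\end{proof}

Combining Propositions \ref{P:exist} and \ref{P:rigid}, we obtain the announced classification.

\begin{pr}\label{P:main}
Let $R$ be an irreducible root system of rank $N$, with arbitrary positive multiplicities, and let $0<s\le2$. An anisotropic stable exponent of index $s$ exists if and only if $N=2$ and $s\le1$.
\end{pr}

\begin{proof}
Proposition \ref{P:rigid} excludes $N=1$, $N\ge3$, and $N=2$ with $s>1$. For $N=2$ and $s\le1$, apply Proposition \ref{P:exist} to $\varphi=|\lambda|^s\cos2m\vartheta$, where the polar angle $\vartheta$ is measured from a mirror. This function is real, even, invariant and not radial.
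\end{proof}

\begin{remark}
For $N=2$ and $s<1$, invariance and the relation $\varphi(-\lambda)=\overline{\varphi(\lambda)}$ are necessary for $|\lambda|^s+\varepsilon\varphi$ to be a stable exponent. Proposition \ref{P:exist} thus describes all the directions in which the isotropic exponent can be deformed.
\end{remark}

\begin{remark}
It was suggested in \cite{DH2} that the translates of non-radial Schwartz functions might obey upper bounds with the same factor $\Lambda$ as the heat kernel. This is not so. For a dihedral group and a rotation $u\ne1$ in $W$, the factor $\Lambda_1$ is $O(L^{-4})$ at the points considered in Section \ref{sect:5}. If \eqref{onescale} held without $\Theta_r$, the limits \eqref{lim3} would vanish for $g=f$. The end of the proof of Proposition \ref{P:rigid} then shows that $f$ is radial.
\end{remark}

\section{Special cases}\label{sect:7}

We give here explicit exponents for the two smallest dihedral groups, followed by a family of kernels that is close to the Poisson kernel.

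\subsection{The root systems $A_2$ and $B_2$}

Let the symmetric group $S_3$ act on the plane $\lambda_1+\lambda_2+\lambda_3=0$. For $0<s<1$ and small real $\varepsilon$,
\begin{equation}
\psi(\lambda)=|\lambda|^s+i\varepsilon\,|\lambda|^{s-3}\lambda_1\lambda_2\lambda_3
\end{equation}
is a stable exponent. For $\varepsilon\ne0$ the corresponding process is skewed: its law from the origin is invariant under $S_3$ but not under $x\mapsto-x$. In rank one no skewed process exists, by Proposition \ref{P:rigid}.

For the root system $B_2$, with any two positive multiplicities and small real $\varepsilon$,
\begin{equation}
\psi(\lambda)=|\lambda|+\varepsilon\,\frac{\lambda_1^2\lambda_2^2}{|\lambda|^3}
\end{equation}
is a stable exponent of index one. For $\varepsilon\ne0$ it defines an anisotropic Cauchy process.

\subsection{Perturbations of the Poisson kernel}

The parity assumption made for $s=1$ served only to sum over the scales. At a single scale it can be dropped. Let $P=K_{e^{-|\lambda|}}$ be the Poisson kernel at time one.

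\begin{pr}\label{P:poisson}
Let $W$ be a dihedral group and let $f\in\Sch$ be $W$-invariant. Then $|K_f(x,y)|\le C\,P(x,y)$ for all $x$ and $y$. If moreover $f(-\lambda)=\overline{f(\lambda)}$ and $f(0)=0$, then $(P+\varepsilon K_f)(x,y)\,dw(y)$ is a $k$-invariant Markov kernel for all sufficiently small real $\varepsilon$.
\end{pr}

\begin{proof}
The subordination formula gives
\[
P(x,y)=\pi^{-1/2}\int_0^\infty e^{-1/(4r^2)}\,h_{r^2}(x,y)\,\frac{dr}{r^2}\ \ge\ cI,
\]
where $I$ is the integral in \eqref{Ilow} for $s=1$. We use \eqref{onescale} with $r=1$, $M=D+2$ and $\theta=1$.

The term containing $\Lambda_1$ is at most $CI$, by \eqref{vol} and by \eqref{Ilow} with $r_0=\max(1,d)$. If $\rho\le1$, then $\Theta_1\le2\Lambda_1$. If $\rho>1$, then \eqref{flat} bounds the term containing $\Theta_1$ by
\[
C\rho\,|x-y|^{-2}\,V(x,\rho)^{-1},
\]
and this is at most $CI$ by \eqref{Ilow} with $r_0=\rho$. The first assertion is proved.

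Under the additional assumptions $K_f$ is real, so $P+\varepsilon K_f\ge0$ for small $\varepsilon$. The multiplier $e^{-|\lambda|}+\varepsilon f(\lambda)$ equals $1$ at the origin. The total mass and the $k$-invariance then follow as in Section \ref{sect:2}.
\end{proof}

\section{Conclusion}\label{sect:9}

We have seen that the radial measures of R\"osler's theorem are not the only probability measures with positive Dunkl translates. Every dihedral group, with any positive multiplicities, carries anisotropic stable processes of all indices $s\le1$. Among the exponents that are smooth away from the origin, these are the only ranks and indices for which anisotropy is possible. The sign-changing jumps between rotated chambers can be absorbed by the tails of an isotropic process precisely when $N+s\le3$.

Some questions are left open. The smoothness of $\psi$ on the unit sphere was used in Proposition \ref{P:rigid}, and we do not know whether exponents with angular singularities can be anisotropic in rank three or more. For odd $m$, we have not decided which skewed exponents of index exactly one are admissible. It would also be interesting to describe the whole convex cone of stable exponents of a dihedral group, far from the isotropic one, and to find a L\'evy--Khintchine formula for it.

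\end{document}
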